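# Dimension of the isometry group of a spacetime: a reduced algorithm and its optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of the isometry group of a spacetime is characterized without assuming an invariant frame. Once some order of derivation of the curvature adds a single integrability condition to the Killing equation, all later conditions follow by differentiating one linear form along one vector field. In Petrov-Bel types I, II and III this leaves tensor conditions of order at most three in the Riemann tensor and at most two further tests, and only certain curvature homogeneous metrics require the fifth derivative. Explicit metrics show that no criterion can avoid the fifth derivative in any of these three types, or the sixth in type D. Thus, the Karlhede bound for types I, II and III and the Collins–d'Inverno bound for type D are sharp.

## 1. Introduction

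The number $r$ of independent Killing vectors of a metric is determined by the Riemann tensor $R$ and finitely many of its covariant derivatives [1, 2, 3]. These derivatives grow quickly in size, so it matters how many of them are needed, and how much of each.

Sáez, Mengual and Ferrando [4] characterized $r$ for the spacetimes that admit a frame built from the curvature, a *Riemann-frame*. Their conditions use the connection tensor $H$ of this frame and four differential concomitants $C^{[1]},\dots,C^{[4]}$. In Petrov-Bel types I, II and III they obtain $H$ from the Weyl tensor, and their algorithm involves $R$ up to its fifth derivative. They have since treated the type N vacuum solutions [5]. Algorithms for three dimensions are given in [6, 7].

The number $q$ of derivatives in the Cartan–Karlhede method satisfies $q\le5$ in types I, II and III and $q\le7$ in type N [3], and $q\le6$ in type D [8]. Milson and Pelavas [9, 10] proved that the type N bound is attained, and recorded the sharpness of the type D bound as unknown. Milson and Wylleman [11] settled the three-dimensional problem, and noted that the examples available in type I only reached $q=3$. To our knowledge, sharpness has remained open in types I, II, III and D.

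Here we strengthen the characterization in [4] in three ways. We remove the hypothesis on the frame, we replace the tensor conditions of highest order with derivatives of a single linear form, and we prove that the resulting order is optimal.

In section 2 we study the orders at which the Killing equation acquires only one new integrability condition. In section 3 we deduce an algorithm for every spacetime (theorem 1), and we specialize it to types I, II and III (theorem 2). In section 4 we show that five derivatives are necessary in each of these types, and six in type D (theorem 3). In section 5 we comment on some consequences and on what remains open.

## 2. Isometries in spacetimes with or without a Riemann-frame

All our statements are local and concern smooth metrics. We work on open sets where the Petrov-Bel type and the ranks of the linear maps below are constant. These sets cover a dense part of the spacetime.

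### 2.1. The integrability conditions of the Killing equation

This subsection recalls classical material [2, 12]; see also [13, 14]. Let $E=TM\oplus\mathfrak{so}(TM)$. For a section $Z=(\xi,F)$ of $E$, a tensor $T$ and a vector $V$, define

$$
\mathcal L_ZT=\nabla_\xi T-F\cdot T,\qquad D_VZ=\big(\nabla_V\xi-FV,\ \nabla_VF-R(V,\xi)\big).\tag{1}
$$

The dot is the natural action of $\mathfrak{so}(TM)$ on tensors, and $R(V,V')=[\nabla_V,\nabla_{V'}]-\nabla_{[V,V']}$. The operator $\mathcal L_Z$ is a derivation that commutes with contractions and annihilates $g$. The parallel sections of the connection $D$ are the pairs $(\xi,\nabla\xi)$ with $\xi$ a Killing field, and for them $\mathcal L_Z$ is the Lie derivative. The Ricci and Bianchi identities give

$$
(\mathcal L_Z\nabla T)(V)=\nabla_V(\mathcal L_ZT)-\mathcal L_{D_VZ}T,\qquad R^D(V,V')Z=\big(0,(\mathcal L_ZR)(V,V')\big),\tag{2}
$$

where $V$ is inserted in the first index and $R^D$ is the curvature of $D$. Put $E_{-1}=E$ and

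$$
\Phi_k(Z)=\mathcal L_Z\nabla^kR,\qquad E_k=\{Z:\ \Phi_0(Z)=\dots=\Phi_k(Z)=0\}.
$$

The fibres of $E_k$ are determined algebraically by $R,\dots,\nabla^{k+1}R$. We write $n_k=\dim E_k$, and $d_k=n_{k-1}-n_k$ for the number of new conditions at step $k$.

If $Z$ is a section of $E_k$, the first identity in (2), applied to $R,\dots,\nabla^kR$, gives

$$
D_VZ\in E_{k-1},\qquad \Phi_{k+1}(Z)(V)=-\Phi_k(D_VZ).\tag{3}
$$

Suppose that $E_{k+1}=E_k$. Then $D$ preserves $E_k$ by (3), and it is flat on $E_k$ by (2). Hence $r=n_k$, and $E_j=E_k$ for all $j>k$.

The *order* of the metric is the least $q$ with $E_q=E_{q-1}$. It is the Karlhede order, because $10-n_k$ is the rank of $(R,\dots,\nabla^kR)$ as a map on the orthonormal frame bundle.

The kernel of the projection $E_0\to TM$ is the stabilizer of $R$. The known stabilizers of the Weyl and Ricci tensors [3, 15] therefore give

$$
n_0\le4\ \text{ in types I, II, III},\qquad n_0\le6\ \text{ in types D, N},\tag{4}
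$$

and $n_0\le7$ in type O unless the curvature is constant.

### 2.2. Orders with a single new condition

We now use the symbol of these conditions, a standard tool for overdetermined systems [16] that was applied to three-dimensional metrics in [11]. Let $\mathcal S_k=\Phi_k(E_{k-1})$, a space of dimension $d_k$.

Exchanging two derivative indices of $\nabla^kR$ changes it by contractions of products of lower derivatives of $R$. If $Z\in E_{k-1}$, then $\mathcal L_Z$ annihilates these products. So the elements of $\mathcal S_k$ are symmetric in their $k$ derivative indices. They also satisfy the second Bianchi identity. Moreover, (3) implies

$$
\mathcal S_{k+1}\subset T^*M\otimes\mathcal S_k.\tag{5}
$$

Let $k\ge1$ and $d_k=1$, and let $S$ span $\mathcal S_k$. Suppose that $d_{k+1}\ne0$. By (5), a nonzero element of $\mathcal S_{k+1}$ has the form $\alpha\otimes S$ for a one-form $\alpha$. Its symmetry and the Bianchi identity force

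$$
S=\alpha^{\otimes k}\otimes K,\qquad \alpha\wedge K=0,\tag{6}
$$

where $K$ is an algebraic curvature tensor and the exterior product acts on its first pair of indices. Repeating the argument, we find that $\mathcal S_j$ lies in the line spanned by $\alpha^{\otimes j}\otimes K$ for every $j\ge k$.

Now take vector fields $V,V'$ in $\ker\alpha$ and a section $Z$ of $E_k$ with $\Phi_{k+1}(Z)\ne0$. By (3), $D_V$ and $D_{V'}$ preserve $E_k$. Since $R^D$ vanishes on $E_k$, we also have $D_{[V,V']}Z\in E_k$. Then (3) gives $\alpha([V,V'])=0$. We have proved the following.

**Proposition 1.** *Let $k\ge1$ and $d_k=1$. If $d_{k+1}\ne0$, then $S$ has the form (6), $\alpha\wedge d\alpha=0$, and $\mathcal S_j\subset\mathbb R\,\alpha^{\otimes j}\otimes K$ for all $j\ge k$. In every case, $d_j\le1$ for all $j\ge k$.*

## 3. Dimension of the isometry group in terms of one linear form

### 3.1. Characterization for an arbitrary spacetime

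Let $k\ge1$ and $d_k=1$. As $S$ is nonzero and symmetric in its derivative indices, there are vector fields $X,Y_1,\dots,Y_4$ with $S(X,\dots,X;Y_1,\dots,Y_4)\neq0$. For any such choice, define linear forms on $E$ by

$$
\psi_0(Z)=\Phi_k(Z)(X,\dots,X;Y_1,\dots,Y_4),\qquad \psi_{j+1}=D_X\psi_j.
$$

Explicitly, if $\psi_j(\xi,F)=\omega(\xi)+\Theta(F)$, then

$$
\psi_{j+1}(\xi,F)=(\nabla_X\omega)(\xi)+\Theta(R(X,\xi))+(\nabla_X\Theta)(F)+\omega(FX).
$$

Each step thus differentiates only a one-form and a bivector. We claim that

$$
E_{k+j}=\{Z\in E_{k-1}:\ \psi_0(Z)=\dots=\psi_j(Z)=0\}.\tag{7}
$$

For $j=0$ this holds by the choice of $\psi_0$. Assume it up to $j$, and let $Z$ be a section of $E_{k+j}$. By proposition 1, $\Phi_{k+j+1}(Z)$ is zero or a multiple of $\alpha^{\otimes(k+j+1)}\otimes K$, and in the latter case $\alpha(X)\ne0$. So it vanishes exactly when its contraction with $X$ does. By (3),

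$$
Z\in E_{k+j+1}\iff D_XZ\in E_{k+j}.\tag{8}
$$

We already know that $D_XZ\in E_{k+j-1}$, so the right-hand side amounts to $\psi_j(D_XZ)=0$. Since $\psi_j(Z)$ vanishes identically, $\psi_j(D_XZ)=-\psi_{j+1}(Z)$. This proves (7).

Finally, each step with $d_k\ge2$ lowers the dimension by at least two, so (4) limits the number of such steps. We obtain:

**Theorem 1.** *For any spacetime, let $k\ge1$ be the first integer with $d_k\le1$ or $n_k=0$. Then $k\le2$ in types I, II and III, $k\le3$ in types D and N, and $k\le4$ in type O. Moreover:*

1. *If $d_k=0$ or $n_k=0$, then $r=n_k$.*
2. *Otherwise $r=n_k-j$, where $j\ge0$ is the first integer such that, on $E_k$, the form $\psi_{j+1}$ lies in the span of $\psi_1,\dots,\psi_j$. The order of the metric is $q=k+j+1$.*
3. *In case 2, $j=0$ unless $S$ has the form (6) with $\alpha$ hypersurface-orthogonal.*

No frame has to be determined, and the isotropy group may be nontrivial. Its Lie algebra consists of the elements of the last $E_k$ in the sequence that have $\xi=0$. Condition (6) is algebraic, and when it fails the computation ends one derivative before the usual stopping test.

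### 3.2. Types I, II and III

For a frame $\{e_a\}$ with constant scalar products, define $\Omega_V$ by $\nabla_Ve_a=\Omega_Ve_a$. In the notation of [4], $\Omega_V=i(V)H$. If $\xi(T)$ denotes the derivative of the frame components of $T$, then

$$
\mathcal L_ZT=\xi(T)+(\Omega_\xi-F)\cdot T.\tag{9}
$$

In types I, II and III we take the principal frame of the Weyl tensor $W$. The components of $W$ are then functions of its scalar invariants. If $Z\in E_0$, then $\mathcal L_ZW=0$, so $\xi$ annihilates these invariants, and (9) gives $(\Omega_\xi-F)\cdot W=0$. Hence $F=\Omega_\xi$, and we may regard each $E_k$ as a subbundle of $TM$. It is the common kernel of the tensors $B^{[0]},\dots,B^{[k]}$ defined by

$$
i(\xi)B^{[j]}=\nabla_\xi\nabla^jR-\Omega_\xi\cdot\nabla^jR=\xi(\nabla^jR).
$$

The expressions for $H$ in [4] make these tensors explicit concomitants of the curvature. Let $t_k=4-n_k$ be their joint rank.

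If $t_1=t_2$ or $t_2=4$, then $r=4-t_2$. Otherwise $t_0<t_1<t_2\le3$. Proposition 1 excludes $(t_0,t_1,t_2)=(0,1,3)$, so in all the remaining cases $d_2=1$.

In these cases choose a constant combination $X$ of the $e_a$ and a component $y=\nabla^2R(X,X;e_a,e_b,e_c,e_d)$ such that $dy$ does not vanish on $E_1$. Then $E_2=E_1\cap\ker dy$. The vector part of $D_X(\xi,\Omega_\xi)$ is $\nabla_X\xi-\nabla_\xi X=[X,\xi]$. Also, $[X,\xi]f=-\xi(Xf)$ whenever $\xi f=0$. Therefore (8) gives

$$
E_3=E_2\cap\ker d(Xy),\qquad E_4=E_3\cap\ker d(X^2y).
$$

Finally, if $t_0=0$, the components of $R$ are constant and $\nabla_VR=\Omega_V\cdot R$. The tensor $K$ in (6), for $k=1$, must then be of the form $A\cdot R$ with $A$ in the Lorentz algebra. Consequently, we can state:

**Theorem 2.** *Consider a spacetime of type I, II or III. If $t_1=t_2$ or $t_2=4$, then $r=4-t_2$. Otherwise, let $\varpi$ be the exterior product of a basis of the one-forms that annihilate $E_1$, and put*

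$$
\Delta_1=\varpi\wedge dy\wedge d(Xy),\qquad \Delta_2=\Delta_1\wedge d(X^2y).
$$

*Then one of the following holds:*

1. *$(t_0,t_1,t_2)$ is $(1,2,3)$ or $(0,2,3)$. In this case $r=1$ if $\Delta_1=0$, and $r=0$ otherwise.*
2. *$(t_0,t_1,t_2)=(0,1,2)$. In this case $r=2$ if $\Delta_1=0$, $r=1$ if $\Delta_1\ne0=\Delta_2$, and $r=0$ if $\Delta_2\ne0$.*

*In particular, four derivatives of $R$ suffice unless $R$ has constant components in the principal frame and $\alpha\wedge(A\cdot R)=0$ for some $\alpha\ne0$ and $A\neq0$.*

The ranks $t_0,t_1,t_2$ involve three derivatives of $R$. All the conditions of orders four and five in [4], the last of which is a tensor with 18 indices, are replaced by $\Delta_1$ and $\Delta_2$.

### 3.3. Type D

By (4), $q\le5$ in types I, II and III, and $q\le7$ in types D and N. Proposition 1 also gives a short proof of the known bound $q\le6$ for type D [8].

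The stabilizer $\mathfrak h$ of $W$ is abelian, and it is spanned by a boost $B$ and a rotation $J$. Suppose that $q=7$. Then $n_0=6$ and $d_1=d_2=1$. The first equality implies that $\mathfrak h$ annihilates $R$ and that $E_0$ projects onto $TM$. Hence $\nabla R\in T^*M\otimes(\mathfrak{so}\cdot R)$, where $\mathfrak{so}\cdot R\simeq\mathfrak{so}/\mathfrak h$. Since $d_1\ne0$, we can work at a point where $\nabla R\ne0$.

The eigenvalues of $aB+bJ$ are $\pm a,\pm ib$ on $T^*M$, and $\pm a\pm ib$ on $\mathfrak{so}/\mathfrak h$. So $\nabla R$ cannot be annihilated by all of $\mathfrak h$. As $\mathfrak h\cdot\nabla R\subset\mathcal S_1$, this space is the line spanned by $\alpha\otimes K$, and $K\in\mathfrak{so}\cdot R$.

Some nonzero $F=aB+bJ$ must then annihilate $\nabla R$, and it annihilates $\alpha\otimes K$ because $\mathfrak h$ is abelian. Thus $F\cdot\alpha=c\,\alpha$ and $F\cdot K=-cK$ with $c$ real, which forces $b=0$ and $c=\pm a\ne0$. But $\alpha\wedge K=0$ places $K$ in the symmetric square of $\alpha\wedge T^*M$, where the eigenvalues of $F$ are $0$, $c$ and $2c$. This is a contradiction.

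## 4. Optimal order of the characterization. Two families of examples

### 4.1. Families with a chain of invariants

Consider a family of metrics, each with a coframe $\{\theta^a\}$ and four functions $x_1,\dots,x_4$. Suppose that the following hold, with the same constants and the same functions $P_{ia}$ throughout the family.

- **(a)** The components of $g$ and of $T=(R,\dots,\nabla^pR)$ are constant, and no nonzero element of the Lorentz algebra annihilates $T$.
- **(b)** $\Omega=\Omega^{(0)}+x_1\Omega^{(1)}$, where $\Omega^{(0)}$ and $\Omega^{(1)}\ne0$ have constant components.
- **(c)** $dx_i=P_{ia}(x_1,\dots,x_{i+1})\,\theta^a$ for $i=1,2,3$, where the one-forms $\partial_{i+1}P_i$ do not vanish and $dx_1\wedge dx_2\wedge dx_3\ne0$.

Here $\partial_i=\partial/\partial x_i$. By (a) and (9), $E_p$ consists of all the pairs $(\xi,\Omega_\xi)$.

For $1\le j\le4$, the components of $\nabla^jT$ are functions of $x_1,\dots,x_j$, common to the whole family, and $\partial_j\nabla^jT\ne0$. Indeed, $\nabla T=\Omega\cdot T$ gives $\partial_1\nabla T=\Omega^{(1)}\cdot T\ne0$, and each further covariant derivative gives

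$$
\partial_{j+1}\nabla^{j+1}T=\partial_{j+1}P_j\otimes\partial_j\nabla^jT.
$$

It follows from (9) that $E_{p+j}$ is the common kernel of $dx_1,\dots,dx_j$. Thus, we have:

**Proposition 2.** *In such a family, a metric with $dx_1\wedge\dots\wedge dx_4\ne0$ has $r=0$ and $q=p+5$, and a metric with constant $x_4$ has $r=1$. The components of $R,\dots,\nabla^{p+4}R$ at a point depend only on the values of $x_1,\dots,x_4$ there.*

### 4.2. Metrics of types I, II and III with order five

We combine an $\mathfrak{sl}(2,\mathbb R)$ coframe like the one in [9] with the generalized warped products used to construct curvature homogeneous Riemannian metrics [17, 18].

Take coordinates $(t,\rho,\chi,z)$, constants $\kappa$, $\lambda\ne-1$ and $\nu\ne0$, and a function $f(t)$ with $\Sigma\equiv f''+\frac12f'^2>0$. Put

$$
\sigma=e^\rho dt,\qquad x=e^{(\lambda+1)(\rho+f)-\nu z},
$$

and define $g=h+(\theta^3)^2$, with $h=-(\theta^0)^2+(\theta^1)^2+(\theta^2)^2$ and

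$$
\begin{aligned}
\theta^1&=-d\rho-\chi\sigma, & \theta^2&=d\chi+\chi\,d\rho+\tfrac12(\chi^2-1)\sigma,\\
\theta^0&=dz+\kappa(\theta^2+\sigma), & \theta^3&=\sigma/x.
\end{aligned}\tag{10}
$$

With $\beta=\nu\theta^0+\lambda\theta^1-\kappa\nu\theta^2$, exterior differentiation gives

$$
\begin{aligned}
d\theta^0&=\kappa\,\theta^1\wedge\theta^2, & d\theta^1&=x\,\theta^3\wedge\theta^2,\\
d\theta^2&=\theta^1\wedge\theta^2+x\,\theta^1\wedge\theta^3, & d\theta^3&=\beta\wedge\theta^3.
\end{aligned}\tag{11}
$$

The connection coefficients are linear combinations of the structure functions, so (b) holds with $x_1=x$.

**The curvature.** By (11), the Lie derivatives of $\theta^0,\theta^1,\theta^2$ along $e_3$ are $0$, $x\theta^2$ and $-x\theta^1$. Hence $h$ is invariant along $e_3$. Using $t$ and three first integrals of $e_3$ as coordinates, we get $g=h+N^2dt^2$, where $h$ is independent of $t$ and $N=e^\rho/x$.

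The slices $t=\text{const}$ are therefore totally geodesic, and $d\ln N=\beta$ on them. For $i,j,k,l\in\{0,1,2\}$, the components $R_{ijkl}$ are those of $h$, and

$$
R_{3ijk}=0,\qquad R_{3i3j}=-Q_{ij},\qquad Q=N^{-1}\nabla^h dN=\nabla^h\beta+\beta^2.
$$

On a slice, $d\theta^0=\kappa\theta^1\wedge\theta^2$, $d\theta^1=0$ and $d\theta^2=\theta^1\wedge\theta^2$. So $e_0$ is a unit Killing field with constant twist $\kappa$, and the quotient by it has curvature $-1$. Also, $\beta$ is closed on the slice, so $\nabla^h\beta$ is half the Lie derivative of $h$ along $\beta^\sharp$. Writing symmetric products by juxtaposition, we obtain

$$
\mathrm{Ric}^h=\big(\tfrac12\kappa^2-1\big)h+(\kappa^2-1)(\theta^0)^2,\qquad
Q=(\theta^2-\kappa\theta^0)(\lambda\theta^2+\kappa\nu\theta^1)+\beta^2.\tag{12}
$$

Thus all the components of $R$ are constants that do not depend on $f$.

**The Petrov-Bel type.** We have $W_{3ijk}=0$, and $W_{3i3j}$ is the trace-free part of $-\frac12(Q+\mathrm{Ric}^h)_{ij}$. The self-dual parts of the $e_3\wedge e_i$ form a basis of the self-dual bivectors. In this basis the Weyl operator is proportional to the trace-free part of the endomorphism associated with

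$$
L=Q+(\kappa^2-1)(\theta^0)^2.
$$

For $\kappa=0$ and $\lambda=1$,

$$
(L^i{}_j)=\begin{pmatrix}1-\nu^2&-\nu&0\\ \nu&1&0\\0&0&1\end{pmatrix}.
$$

If $\nu=1$, the eigenvalues are $1$ and $e^{\pm i\pi/3}$. If $\nu=2$, they are $1,-1,-1$, and the upper block is not diagonalizable.

For $\kappa=1$, $\lambda=0$ and $\nu=1$, the form $\beta=\theta^0-\theta^2$ is null and orthogonal to $\theta^1$, and $L=\beta^2-\beta\theta^1$. As an endomorphism, $L$ satisfies $L^2=\frac14\beta^\sharp\otimes\beta\ne0$ and $L^3=0$. Therefore:

| $(\kappa,\lambda,\nu)$ | $(0,1,1)$ | $(0,1,2)$ | $(1,0,1)$ |
|---|---|---|---|
| Petrov-Bel type | I | II | III |

In all three cases (a) holds with $p=0$.

**The invariants.** Define

$$
x_2=f'e^{-\rho}-\chi,\qquad x_3=\Sigma\,e^{-2\rho},\qquad x_4=\frac{\Sigma'+2f'\Sigma}{\Sigma^{3/2}}.
$$

From (10), $d\rho=-\theta^1-\chi\sigma$ and $d\chi=\theta^2+\chi\theta^1+\frac12(\chi^2+1)\sigma$. Using $\sigma=x_1\theta^3$, we find

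$$
\begin{aligned}
dx_1&=-x_1(\beta+\theta^1)+x_1^2\big[(\lambda+1)x_2+\kappa\nu\big]\theta^3,\\
dx_2&=x_2\theta^1-\theta^2+x_1\big[x_3-\tfrac12x_2^2-\tfrac12\big]\theta^3,\\
dx_3&=2x_3\theta^1+x_1\big[x_4x_3^{3/2}-2x_2x_3\big]\theta^3.
\end{aligned}
$$

Modulo $\theta^3$, the product $dx_1\wedge dx_2\wedge dx_3$ equals $2\nu x_1x_3\,\theta^0\wedge\theta^2\wedge\theta^1\ne0$. So (c) holds. Since $x_4$ depends only on $t$, the four invariants are independent wherever $dx_4/dt\ne0$.

For $f=t^2/2$ we have $dx_4/dt=3(1+t^2/2)^{-5/2}$, which never vanishes. These three metrics therefore have no Killing vectors, their order is five, and

$$
(t_0,\dots,t_5)=(0,1,2,3,4,4).
$$

On the other hand, $x_4=\text{const}$ is a third-order equation for $f$ that can be solved for $f'''$. At any given value of $t$, it has a local solution with the same $f,f',f'',f'''$ as $t^2/2$. The corresponding metric has $r=1$, and it has the same $x_1,\dots,x_4$ at the points with that value of $t$.

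### 4.3. Metrics of type D with order six

Consider the following members of the exceptional Plebański–Hacyan family [19]:

$$
g=2\,du\,dv+2U\,du^2+dz_1^2+dz_2^2,\qquad U=-\tfrac12v^2+z_1\cos u+z_2\sin u+f(u).\tag{13}
$$

They are four-dimensional analogues of some of the metrics in [11]. We can write $g=2\alpha\tau+(\theta^1)^2+(\theta^2)^2$, where

$$
\alpha=du,\quad \tau=dv+U\,du,\quad \theta^1=\cos u\,dz_1+\sin u\,dz_2,\quad \theta^2=-\sin u\,dz_1+\cos u\,dz_2.
$$

The structure equations are

$$
d\alpha=0,\qquad d\tau=(\theta^1-v\tau)\wedge\alpha,\qquad d\theta^1=\alpha\wedge\theta^2,\qquad d\theta^2=-\alpha\wedge\theta^1.
$$

Let $(n,\ell,e_1,e_2)$ be the dual frame. Define the boost $B$, the rotation $J$ and the null rotations $N_1,N_2$ by

$$
B\ell=\ell,\quad Bn=-n,\quad Je_1=e_2,\quad Je_2=-e_1,\quad N_ie_j=\delta_{ij}\ell,\quad N_in=-e_i,
$$

with zero action on the other frame vectors. The structure equations give

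$$
\Omega=\alpha\otimes(-vB+N_1+J),\qquad R=(\alpha\wedge\tau)\otimes B.
$$

This is the curvature tensor of $\mathrm{AdS}_2\times\mathbb R^2$. It is of type D, and its stabilizer is spanned by $B$ and $J$. The Ricci tensor is $-2\alpha\tau$, so (13) solves the Einstein–Maxwell equations with $\Lambda=-\frac12$ and a field proportional to $du\wedge dv$.

The tensor $\nabla R=\Omega\cdot R=\alpha\otimes(N_1\cdot R)$ also has constant components. Since $B\cdot\alpha=\alpha$, $[B,N_1]=N_1$ and $[J,N_1]=N_2$, we have

$$
(aB+bJ)\cdot\nabla R=\alpha\otimes\big((2aN_1+bN_2)\cdot R\big),
$$

which vanishes only if $a=b=0$. So (a) holds with $p=1$, and (b) holds with $x_1=v$. Now define

$$
x_2=z_1\cos u+z_2\sin u+f,\qquad x_3=-z_1\sin u+z_2\cos u+f',\qquad x_4=f''+f.
$$

Then

$$
dx_1=\tau+\big(\tfrac12x_1^2-x_2\big)\alpha,\qquad dx_2=\theta^1+x_3\alpha,\qquad dx_3=\theta^2+(x_4-x_2)\alpha,
$$

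so (c) holds.

For $f=u$ we have $x_4=u$, and proposition 2 gives $r=0$ and $q=6$. For any $u_0$, the function $f=u_0+\sin(u-u_0)$ has constant $x_4=u_0$. Its metric has $r=1$, and it has the same $x_1,\dots,x_4$ on $u=u_0$.

### 4.4. The optimal order

Combining the upper bounds of section 3.3 with proposition 2 and the two families above, we arrive at:

**Theorem 3.** *Let $m=5$ for each of the types I, II and III, and $m=6$ for type D. In each of these four types:*

1. *The greatest order $q$ of a spacetime is exactly $m$.*
2. *There is a metric $g$ without Killing vectors such that, at every one of its points, the frame components of $R,\dots,\nabla^{m-1}R$ equal those at a point of a metric of the same type that has a Killing vector.*

*Consequently, the values of $R,\dots,\nabla^mR$ determine $r$, but no pointwise conditions on $R,\dots,\nabla^{m-1}R$ characterize the existence of a Killing vector. In type D this remains true among the Einstein–Maxwell solutions with a cosmological constant.*

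Indeed, any such conditions that hold for all the metrics with a Killing vector also hold for $g$ at every point.

Together with theorem 1 and the type N example of [9], this settles every type with nonzero Weyl tensor:

| Type | Highest derivative that theorem 1 uses as a full tensor | Greatest order $q$ |
|---|---|---|
| I, II, III | $\nabla^3R$ | 5 |
| D | $\nabla^4R$ | 6 |
| N | $\nabla^4R$ | 7 (from [9]) |

## 5. Discussion

### 5.1. A superfluous condition in the connection tensor algorithm

The reasoning of section 2.2 also shortens the flow diagram of [4] for an arbitrary Riemann-frame. In its branch $\mathrm G_{1d}$, the connection coefficients depend on one function $x$, and $dx=P_a(x,y)\theta^a$ with $\alpha=\partial_yP_a\,\theta^a\ne0$.

The identity $d^2x=0$ expresses $dy\wedge\alpha$ as a two-form whose components depend only on $x$ and $y$. So the components of $dy$ contain at most one new function. The condition $\eta(C^{[1]},C^{[2]},C^{[3]},C^{[3]})=0$ of [4] therefore holds automatically in this branch, and one of the eight classes without symmetries listed there is empty. By contrast, the metrics (10) show that the last condition of the branch, which contains $C^{[4]}$, is needed in each of the types I, II and III.

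### 5.2. Energy conditions

The usual energy conditions do not lower the order in type I. For $\kappa^2=3$ and $\lambda=\nu=0$, the curvature (12) gives an energy density $5/4$ and principal pressures $3/4$, $3/4$ and $1/4$. The dominant and strong energy conditions hold strictly.

For $\nu=0$ and small $\lambda\ne0$, the eigenvalues of $L$ are $\lambda^2$, $\lambda+O(\lambda^2)$ and $-2+O(\lambda^2)$, which are distinct. By continuity, a small $\nu\ne0$ and $f=t^2/2$ give a type I metric of order five that satisfies both conditions.

### 5.3. Scope and open questions

Proposition 1 and statements 1–3 of theorem 1 do not depend on the dimension or the signature. Theorem 1 applies to conformally flat spacetimes, but their optimal order is not addressed here. Nor have we classified all the metrics that attain the bounds of theorem 3. Proposition 1 and theorem 2 restrict them severely in types I, II and III, and a classification like those in [10, 11] may be possible.

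## References

[1] Eisenhart L P 1933 *Continuous Groups of Transformations* (Princeton University Press)

[2] Nomizu K 1960 *Ann. Math.* **72** 105

[3] Karlhede A 1980 *Gen. Relativ. Gravit.* **12** 693

[4] Sáez J A, Mengual S and Ferrando J J 2023 Dimension of the isometry group in spacetimes with an invariant frame, arXiv:2309.14100

[5] Sáez J A, Mengual S and Ferrando J J 2025 Dimension of the isometry group in type N vacuum solutions: an IDEAL approach, arXiv:2506.20427

[6] Kruglikov B and Tomoda K 2018 A criterion for the existence of Killing vectors in 3D, arXiv:1804.11032

[7] Nozawa M and Tomoda K 2019 *Class. Quantum Grav.* **36** 155005

[8] Collins J M and d'Inverno R A 1993 *Class. Quantum Grav.* **10** 343

[9] Milson R and Pelavas N 2007 The type N Karlhede bound is sharp, arXiv:0710.0688

[10] Milson R and Pelavas N 2009 *Int. J. Geom. Methods Mod. Phys.* **6** 99, arXiv:0711.3851

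[11] Milson R and Wylleman L 2012 Three-dimensional spacetimes of maximal order, arXiv:1210.6920

[12] Kostant B 1955 *Trans. Amer. Math. Soc.* **80** 528

[13] Atkins R 2008 The Lie algebra of local Killing fields, arXiv:0808.3740

[14] Houri T and Yasui Y 2014 A simple test for spacetime symmetry, arXiv:1410.1023

[15] Stephani H, Kramer D, MacCallum M A H, Hoenselaers C and Herlt E 2003 *Exact Solutions of Einstein's Field Equations* (Cambridge University Press)

[16] Bryant R L, Chern S S, Gardner R B, Goldschmidt H L and Griffiths P A 1991 *Exterior Differential Systems* (Springer)

[17] Kowalski O, Tricerri F and Vanhecke L 1992 *J. Math. Pures Appl.* **71** 471

[18] Gorodski C and Guimarães F 2022 Generalized warped products and the κ-nullity of Riemannian curvature, arXiv:2204.05790

[19] Plebański J F and Hacyan S 1979 *J. Math. Phys.* **20** 1004
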